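\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Fqq}{\mathbb{F}_{q^2}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\dx}{\mathrm{d}x}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A family of maximal function fields of genus $q-1$]{A short classification of a family of maximal function fields of genus $q-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niemann determined the automorphism groups and the isomorphism classes of the $\Fqq$-maximal function fields $y^{q+1}=x^{2i}(x^2+1)$ of genus $q-1$. We give a short proof of these results. The sum of the six places that ramify over $\Fqq(x)$ lies in a divisor class that every isomorphism must respect. For all but one of the function fields it is the only effective divisor in its class, and for the remaining one it moves in a pencil. The classification follows directly.
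\end{abstract}

\maketitle

\section{Introduction}

A function field of genus $g$ over $\Fqq$ has at most $q^2+1+2gq$ rational places, and it is called maximal if it has exactly this many. The standard example is the Hermitian function field $\cH$, which belongs to the plane curve
$$
X_1^{q+1}+X_2^{q+1}+X_3^{q+1}=0.
$$
By a result of Serre, maximality is inherited by subfields (see \cite{Lac}). The subfields of $\cH$ include large families of constant genus \cite{GSX}, and one would like to know which members of such a family are isomorphic.

Let $q$ be an odd prime power and put $d=(q+1)/2$. We consider the family
\begin{equation}\label{eq:Fi}
\cF_i=\Fqq(x,y),\qquad y^{q+1}=x^{2i}(x^2+1),\qquad \gcd(i(i+1),d)=1.
\end{equation}
Its automorphism groups and isomorphism classes were found by Giulietti, Hirschfeld, Korchm\'aros and Torres \cite{GHKT} for prime $d$, and by Niemann \cite{Nie} for all $d$. Niemann's proof applies the classification of Beelen, Montanucci, Niemann and Quoos \cite{BMNQ} to three subfields of index two. It then controls the Sylow $2$-subgroups of $\aut(\cF_i)$ by means of classification theorems of Suzuki and of Kantor, O'Nan and Seitz. The case $i=1$ requires Weierstrass semigroups, the theory of large automorphism groups, and a computer calculation for $q<37$.

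Two more recent papers are related to the case $i=1$. Guardieiro, da Silva and Tafazolian \cite{GST} determine the automorphism group of $y^{q+1}=x^n(x^n+1)$ under a condition on the characteristic. Zhuang \cite{Zhu} settles the case left open in \cite{BMNQ} by finding an invariant rational subfield of index four and examining its branch points. Our treatment of $\cF_1$ ends in the same way.

In this paper we reprove the main results of \cite{Nie} in full. They are Theorem \ref{thm:aut} on the automorphism groups, and Theorems \ref{thm:iso} and \ref{thm:number} on the isomorphism classes. The proof rests on one observation. If $\Omega$ is the sum of the six places that ramify over $\Fqq(x)$, then
$$
\Omega\sim 2(q+1)P-W,
$$
where $P$ is any rational place and $W$ is a canonical divisor. In a maximal function field the class on the right is intrinsic. Since $\Omega$ has degree only six, its Riemann--Roch space can be found in a few lines, and it usually consists of the constants. In that case isomorphisms must preserve $\Omega$ itself. Apart from the basic theory in \cite{Sti} and the maximality of $\cF_i$, the only result we use is the fundamental equivalence for maximal function fields, recalled in Proposition \ref{prop:fund}.

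Section \ref{sec:fields} sets up the notation and describes the known isomorphisms. Section \ref{sec:omega} studies the class of $\Omega$. The automorphism groups are deduced in Section \ref{sec:aut}, and the isomorphism classes in Section \ref{sec:iso}.

\section{The function fields $\cF_i$}\label{sec:fields}

The divisors and maps in this section are those of \cite[Section 2]{Nie}. We describe them by triples of exponents, as is customary for quotients of Fermat curves (see for instance \cite{KR}).

Let $K$ be an algebraic closure of $\Fqq$. Places, divisors, functions and isomorphisms are taken over $K$, and we also write $\cF_i$ for $K\cF_i$. A place is called rational if it is defined over $\Fqq$. All the isomorphisms that we find are defined over $\Fqq$, so the results hold over both fields. Note that the condition in \eqref{eq:Fi} forces $d$ to be odd.

\subsection{Divisors and special places}

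Choose $\alpha\in\Fqq$ with $\alpha^2=-1$. The extension $\cF_i/K(x)$ is a Kummer extension of degree $q+1=2d$, so its ramification is given by \cite[Proposition 3.7.3]{Sti}. There are two places above each of $x=0$ and $x=\infty$, with ramification index $d$. Above $x=\pm\alpha$ there is a single place $P_{\pm\alpha}$, which is rational. No other place ramifies. Let $D_1$, $D_2$ and $D_3$ be the sums of the two places with $x=0$, with $x=\pm\alpha$ and with $x=\infty$, respectively, and put
$$
\Omega=D_1+D_2+D_3.
$$
Then
\begin{equation}\label{eq:div}
\begin{aligned}
(x)&=dD_1-dD_3,\\
(y)&=iD_1+D_2-(i+1)D_3,\\
(\dx)&=(d-1)D_1+qD_2-(d+1)D_3.
\end{aligned}
\end{equation}
The last divisor has degree $2q-4$, so the genus is $q-1$. When a second field $\cF_j$ is involved, we mark the objects attached to it with a prime.

\subsection{The diagonal automorphisms}

Consider the group
$$
H_i=\{(x,y)\mapsto(\beta x,\gamma y)\mid \beta^2=\gamma^{q+1}=1\}\simeq\mZ_2\times\mZ_{q+1}.
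$$

\begin{lemma}\label{lem:H}
An automorphism of $\cF_i$ lies in $H_i$ if and only if it fixes each of the divisors $D_1$, $D_2$ and $D_3$.
\end{lemma}

\begin{proof}
The elements of $H_i$ clearly fix these divisors. Conversely, by \eqref{eq:div}, an automorphism fixing them sends $(x,y)$ to $(\beta x,\gamma y)$ for some $\beta,\gamma\in K^*$. The defining equation gives $\gamma^{q+1}(x^2+1)=\beta^{2i}(\beta^2x^2+1)$, so $\beta^2=\gamma^{q+1}=1$.
\end{proof}

\subsection{Explicit isomorphisms}\label{sec:explicit}

For $m\in\mZ^3$ with $m_1+m_2+m_3=0$, write $X^m=X_1^{m_1}X_2^{m_2}X_3^{m_3}\in\cH$. Put
$$
w_i=(i,\,1,\,-i-1),
$$
and note that its entries are units modulo $d$. Fix $a\in\Fqq$ with $a^{q+1}=-1$. The functions $x=(X_1/X_3)^d$ and $y=a^{-1}X^{w_i}$ satisfy \eqref{eq:Fi}. We use them to identify $\cF_i$ with a subfield of $\cH$. In particular, $\cF_i$ is maximal.

The vectors $(d,0,-d)$ and $w_i$ form a basis of the lattice
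$$
\Lambda_i=\{m\in\mZ^3\mid m_1+m_2+m_3=0,\ m\equiv kw_i \!\!\pmod d\text{ for some }k\in\mZ\}.
$$
Hence $\cF_i$ is generated by the monomials $X^m$ with $m\in\Lambda_i$. By \eqref{eq:div}, the divisor of such a monomial in $\cF_i$ is $m_1D_1+m_2D_2+m_3D_3$.

A permutation $s\in S_3$ acts on $\cH$ by $X_\nu\mapsto X_{s(\nu)}$. It sends $X^m$ to $X^{sm}$, where $(sm)_{s(\nu)}=m_\nu$. Let $I$ be the set of residues $i$ modulo $d$ for which $i(i+1)$ is a unit. For $i\in I$ there is exactly one $j\in I$ such that $sw_i$ is a multiple of $w_j$ modulo $d$, namely the first entry of $sw_i$ divided by the second. We write $j=s\cdot i$. This defines an action of $S_3$ on $I$:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
s&\mathrm{id}&(12)&(13)&(23)&(123)&(132)\\ \hline
s\cdot i&i&\frac1i&-i-1&-\frac{i}{i+1}&-\frac{i+1}{i}&-\frac1{i+1}
\end{array}
\end{equation}
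If $j\equiv s\cdot i \pmod d$, then $s\Lambda_i=\Lambda_j$. Thus $s$ restricts to an isomorphism
\begin{equation}\label{eq:s}
s\colon\cF_i\to\cF_j,\qquad\text{and}\qquad s(D_\nu)=D'_{s(\nu)}\quad(\nu=1,2,3).
\end{equation}
The second assertion holds because $dD_\nu$ is the zero divisor of $(X_\nu/X_\mu)^d$ for $\mu\ne\nu$.

\subsection{The special cases}\label{sec:special}

Let $T_i\subseteq S_3$ be the stabilizer of $i$. By \eqref{eq:s}, it acts on $\cF_i$ and permutes the $D_\nu$ faithfully. Lemma \ref{lem:H} shows that $T_i$ normalizes $H_i$ and meets it trivially, so
\begin{equation}\label{eq:lower}
H_i\rtimes T_i\subseteq\aut(\cF_i).
\end{equation}

By \eqref{eq:table}, each of the transpositions $(12)$, $(13)$ and $(23)$ fixes exactly one element of $I$, namely $1$, $(d-1)/2$ and $-2$, respectively. We call these residues \emph{exceptional}. They form the orbit of $1$, and they are precisely the $i$ for which two entries of $w_i$ are congruent modulo $d$. A $3$-cycle fixes $i$ if and only if $i^2+i+1\equiv0\pmod d$.

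For $q=5$ the set $I$ has only one element. For $q>5$ we have $d\geq5$, so $T_1$ has order two. It is generated by $\pi=(12)$, which sends $(x,y)$ to $(a^dy^d/x,y)$. If $i$ is not exceptional, then $T_i$ is generated by $\omega=(132)$ when $i^2+i+1\equiv0\pmod d$, and is trivial otherwise.

\section{The divisor class of $\Omega$}\label{sec:omega}

We first show that isomorphisms respect the class of $\Omega$. The starting point is the following standard fact, which goes back to \cite[Lemma 1]{RS}.

\begin{proposition}[{\cite[Corollary 1.2]{FGT}}]\label{prop:fund}
Let $F$ be an $\Fqq$-maximal function field with a rational place $P_0$, and let $\Fr$ be the permutation of the places of $KF$ induced by the $q^2$-Frobenius. Then $qP+\Fr(P)\sim(q+1)P_0$ for every place $P$ of $KF$.
\end{proposition}

In particular, the class of $(q+1)P_0$ does not depend on the rational place $P_0$, so it is respected by isomorphisms defined over $\Fqq$. The next lemma extends this to isomorphisms over $K$. For automorphisms it also follows from \cite[Theorem 3.10]{GSY}.

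\begin{lemma}\label{lem:frob}
Let $F$ and $F'$ be $\Fqq$-maximal function fields of genus $g\ge2$, with rational places $P_0$ and $P_0'$. Every $K$-isomorphism $\phi\colon KF\to KF'$ satisfies $(q+1)\phi(P_0)\sim(q+1)P_0'$.
\end{lemma}

\begin{proof}
Put $B=(q+1)(P_0'-\phi(P_0))$. Proposition \ref{prop:fund}, applied at $P$ and at $\phi(P)$, gives $B+\phi(\Fr(P))\sim\Fr(\phi(P))$. Hence $\ell(B+Q)\geq1$ for every place $Q$ of $KF'$. Suppose that $B$ is not principal, and let $W$ be a canonical divisor. By Riemann--Roch, $\ell(W-B)=g-1>0$, so some place $Q$ has $\ell(W-B-Q)=g-2$. Riemann--Roch now gives $\ell(B+Q)=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:class}
Every isomorphism $\phi\colon\cF_i\to\cF_j$ satisfies $\phi(\Omega)\sim\Omega'$. In particular, $\ell(\Omega)=\ell(\Omega')$.
\end{corollary}

\begin{proof}
By \eqref{eq:div} and Proposition \ref{prop:fund},
$$
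\Omega=(q+1)D_2-(\dx/x)\sim2(q+1)P_\alpha-(\dx/x),
$$
and likewise for $\Omega'$. Now use Lemma \ref{lem:frob} and the fact that $\phi$ maps canonical divisors to canonical divisors.
\end{proof}

To compute $L(\Omega)$, we use the automorphism $\tau\colon(x,y)\mapsto(x,\zeta y)$, where $\zeta$ is a primitive $d$-th root of unity. It has odd order and preserves each pair $D_\nu$, so it fixes all six places of $\Omega$.

\begin{lemma}\label{lem:eigen}
If $f\in\cF_i$ is an eigenvector of $\tau$, then there is an integer $k$ such that $v_P(f)\equiv k\,v_P(y)\pmod d$ for all places $P$ of $\Omega$.
\end{lemma}

\begin{proof}
The eigenvalue is $\zeta^k$ for some $k$, so $f/y^k$ lies in the fixed field of $\tau$. Each place of $\Omega$ has ramification index $d$ over this field.
\end{proof}

\begin{proposition}\label{prop:L}
Let $q>5$. If $i$ is not exceptional, then $L(\Omega)=K$. If $i=1$, then $L(\Omega)=K+Ky^{-1}$.
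\end{proposition}

\begin{proof}
Since $d$ is prime to the characteristic, $L(\Omega)$ is spanned by eigenvectors of $\tau$. Let $f$ be one of them, and take $k$ as in Lemma \ref{lem:eigen}. Define $m\in\mZ^3$ by
$$
m\equiv kw_i\pmod d,\qquad -1\le m_\nu\le d-2.
$$
At the places of $D_\nu$, the valuation of $f$ is at least $-1$ and congruent to $m_\nu$. As $f$ has no poles outside $\Omega$, we get
$$
(f)\geq m_1D_1+m_2D_2+m_3D_3.
$$
Taking degrees shows that $-3\le m_1+m_2+m_3\le0$. This sum is divisible by $d\ge5$. It is therefore zero, and the inequality of divisors is an equality.

Suppose that $f$ is not constant. Then some entry of $m$ equals $-1$, so $k$ is a unit modulo $d$ and no entry of $m$ is zero. The other two entries have sum $1$ and are at least $-1$, so they are $-1$ and $2$. Thus two entries of $w_i$ are congruent modulo $d$, and $i$ is exceptional.

If $i=1$, then $m_1=m_2$, so $m=(-1,-1,2)$ and $f$ is a constant multiple of $y^{-1}$. This function does lie in $L(\Omega)$, by \eqref{eq:div}.
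\end{proof}

\section{The automorphism group of $\cF_i$}\label{sec:aut}

Throughout this section $q>5$. We show that \eqref{eq:lower} is an equality.

\subsection{The non-exceptional case}

Here one argument gives both the automorphisms of $\cF_i$ and its isomorphisms to other members of the family.

\begin{theorem}\label{thm:general}
Suppose that $i$ is not exceptional, and let $\phi\colon\cF_i\to\cF_j$ be an isomorphism. Then $\phi=s\circ h$ for some $h\in H_i$ and some $s\in S_3$ with $j\equiv s\cdot i\pmod d$. In particular, $\aut(\cF_i)=H_i\rtimes T_i$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:class} and Proposition \ref{prop:L}, we have $\phi(\Omega)\sim\Omega'$ and $\ell(\Omega')=1$. Hence $\phi(\Omega)=\Omega'$. The divisor
$$
(\phi(y))=i\,\phi(D_1)+\phi(D_2)-(i+1)\,\phi(D_3)
$$
is then supported on $\Omega'$, so it is fixed by $\tau'$. Thus $\phi(y)$ is an eigenvector of $\tau'$, and Lemma \ref{lem:eigen} gives an integer $k$ with
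\begin{equation}\label{eq:cong}
v_P(\phi(y))\equiv k\,v_P(y')\pmod d\qquad\text{for all places $P$ of $\Omega'$.}
\end{equation}
In particular, $\phi(y)$ has congruent valuations at the two places of each $D'_\mu$. Since $i$, $1$ and $-i-1$ are distinct modulo $d$, these two places belong to the same $\phi(D_\nu)$. So there is an $s\in S_3$ with $\phi(D_\nu)=D'_{s(\nu)}$ for all $\nu$.

Now \eqref{eq:cong} reads $sw_i\equiv kw_j\pmod d$, which means that $j\equiv s\cdot i$. By \eqref{eq:s}, the map $s^{-1}\circ\phi$ is an automorphism of $\cF_i$ that fixes every $D_\nu$. It lies in $H_i$ by Lemma \ref{lem:H}.
\end{proof}

\subsection{The case $i=1$}

The exceptional residues form one orbit, so only $\cF_1$ remains.

\begin{theorem}\label{thm:one}
We have $\aut(\cF_1)=H_1\rtimes\langle\pi\rangle$.
\end{theorem}

\begin{proof}
Let $\phi\in\aut(\cF_1)$. By Corollary \ref{cor:class}, it preserves the linear system $|\Omega|$. By Proposition \ref{prop:L}, this system is the pencil spanned by $\Omega$ and $\Omega-(y)=3D_3$, so its base divisor is $D_3$. Therefore $\phi$ fixes $D_3$ and preserves $L(3D_3)=yL(\Omega)=K+Ky$. We may thus write
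$$
\phi(y)=\lambda y+\mu,\qquad\lambda\in K^*,\ \mu\in K.
$$

Let $R$ be the set of $c\in K$ for which $y-c$ has a multiple zero. Recall that $x^4+x^2=y^{q+1}$ and $(y)=D_1+D_2-2D_3$. The second formula shows that $[\cF_1:K(y)]=4$ and that $0\notin R$. If $c\ne0$ and $4c^{q+1}+1\neq0$, then $T^4+T^2-c^{q+1}$ has four distinct roots, so $c\notin R$. If $4c^{q+1}+1=0$, then the identity $(2x^2+1)^2=4y^{q+1}+1$ shows that every zero of $y-c$ has even order. Hence $R$ is the set of roots of $4T^{q+1}+1$. It has $q+1$ elements, and their sum is zero.

The map $c\mapsto\lambda c+\mu$ permutes $R$. Summing over $R$ gives $(q+1)\mu=0$, so $\mu=0$, and then $\lambda^{q+1}=1$. Each of the $q+1$ maps $y\mapsto\lambda y$ has at most four extensions to $\cF_1$. Thus $|\aut(\cF_1)|\le4(q+1)$, which is the order of the subgroup in \eqref{eq:lower}.
\end{proof}

The only exceptional index in the range $1\le i\le(d-3)/2$ is $i=1$. Theorems \ref{thm:general} and \ref{thm:one}, with the description of $T_i$ in Section \ref{sec:special}, therefore give the first main result.

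\begin{theorem}\label{thm:aut}
Let $q>5$ be an odd prime power, and let $1\le i\le(d-3)/2$ satisfy $\gcd(i(i+1),d)=1$. Then
$$
\aut(\cF_i)=
\begin{cases}
H_i\rtimes\langle\pi\rangle&\text{if }i=1,\\
H_i\rtimes\langle\omega\rangle&\text{if }i^2+i+1\equiv0\pmod d,\\
H_i&\text{otherwise.}
\end{cases}
$$
These groups have order $4(q+1)$, $6(q+1)$ and $2(q+1)$, respectively.
\end{theorem}

\begin{remark}
These are the groups found in \cite{Nie}. The map called $\omega$ there is induced by $(X_1,X_2,X_3)\mapsto(X_3,a^2X_1,X_2)$. It also has order three, and it differs from ours by an element of $H_i$. The arXiv version of \cite{Nie} lists the last two orders as $3(q+1)$ and $q+1$. This is a slip, since $|H_i|=2(q+1)$.
\end{remark}

\section{Isomorphism classes}\label{sec:iso}

We can now show that Section \ref{sec:explicit} accounts for all isomorphic pairs in the family.

\begin{theorem}\label{thm:iso}
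Suppose that $\gcd(i(i+1),d)=\gcd(j(j+1),d)=1$. Then $\cF_i$ and $\cF_j$ are isomorphic, over $K$ or equivalently over $\Fqq$, if and only if $i$ and $j$ lie in the same $S_3$-orbit of $I$. For $1\le i<j\le(d-1)/2$, this happens if and only if one of the following holds modulo $d$:
$$
ij\equiv1,\qquad ij+i+j\equiv0,\qquad ij+i+1\equiv0,\qquad ij+j+1\equiv0.
$$
\end{theorem}

\begin{proof}
We may assume that $q>5$, since otherwise $|I|=1$. If $i$ and $j$ lie in the same orbit, then \eqref{eq:s} is an isomorphism defined over $\Fqq$. Conversely, suppose that $\cF_i$ and $\cF_j$ are isomorphic over $K$. If both indices are exceptional, then both lie in the orbit of $1$. Otherwise we may assume that $i$ is not exceptional, and Theorem \ref{thm:general} applies.

The congruences are read off from \eqref{eq:table}. The two remaining possibilities, $j\equiv i$ and $j\equiv-i-1$, do not occur in the given range.
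\end{proof}

In the corresponding statement in the arXiv version of \cite{Nie}, the first congruence is misprinted with $0$ in place of $1$. The correct form appears in \cite[Section 2.3]{Nie}.

It remains to count the orbits.

\begin{theorem}\label{thm:number}
Let $q>5$ be a prime power with $q\equiv1\pmod4$, and let $d=p_1^{e_1}\cdots p_n^{e_n}$ be the prime factorization of $d$. Let $t$ be the number of $p_\nu$ that are congruent to $1$ modulo $3$, and put
$$
\varphi_2(d)=\prod_{\nu=1}^np_\nu^{e_\nu-1}(p_\nu-2),\qquad
\rho(d)=
\begin{cases}
0&\text{if $9\mid d$ or some $p_\nu\equiv2\!\!\pmod 3$,}\\
2^{t-1}&\text{otherwise.}
\end{cases}
$$
Then the function fields $\cF_i$ fall into exactly
$$
N(d)=\frac{\varphi_2(d)+4\rho(d)+3}{6}
$$
isomorphism classes.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:iso} and Burnside's lemma, the number of classes is the average number of fixed points in $I$ of an element of $S_3$. The identity has $|I|=\varphi_2(d)$ fixed points, by the Chinese Remainder Theorem. Each of the three transpositions has one.

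Each of the two $3$-cycles fixes exactly the roots of $T^2+T+1$ modulo $d$. All of these lie in $I$, since they satisfy $i(i+1)\equiv-1$. The polynomial has one root modulo $3$ and none modulo $9$. Modulo a prime $r>3$, its roots are the elements of order three in $\mathbb{F}_r^*$, so there are two if $r\equiv1\pmod3$ and none otherwise. These roots are simple, so they lift uniquely to every power of $r$. Hence there are $2\rho(d)$ roots modulo $d$, and the formula follows.
\end{proof}

\end{document}
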